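\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\leg}{\Lambda}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\alg}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{known}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\begin{document}

\title[Paradoxical Lagrangian Cobordisms]{Paradoxical Lagrangian Cobordisms between Legendrians with Non-Zero Contact Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is known that a stabilized Legendrian knot has an exact, non-orientable Lagrangian endocobordism, and that a knot whose Chekanov--Eliashberg algebra has a finite-dimensional representation has none. We construct such endocobordisms for knots with non-zero Legendrian contact homology. These knots are not stabilized, and they lie in infinitely many classes under exact Lagrangian cobordism. We deduce that Arnold's lower bound for the number of Reeb chords can fail by an arbitrarily large amount for Legendrians with non-zero contact homology. For each $n \geq 2$, there are closed, connected Legendrians in $\rr^{2n+1}$ with non-zero contact homology, a fixed number of Reeb chords, and unbounded Betti numbers. They can be chosen orientable when $n \geq 3$.
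\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Legendrian submanifolds are often sorted into rigid and flexible ones. The usual test is Legendrian contact homology, which vanishes for stabilized knots and for loose Legendrians. In this paper, we show that two standard signs of flexibility also occur when the contact homology is non-zero. We work in the standard contact $\rr^{2n+1}$ and its symplectization. A Lagrangian cobordism goes from its positive end $\leg_+$ to its negative end $\leg_-$, and it is an endocobordism if $\leg_+ = \leg_-$. The Chekanov--Eliashberg algebra $\alg(\leg)$ always has $\zz/2$ coefficients.

The first sign of flexibility is an exact endocobordism with non-trivial topology. For a knot, Chantraine, \cite{Ch}, showed that an orientable endocobordism is a cylinder. The non-orientable case was taken up by Capovilla-Searle and Traynor:

\begin{known}[Capovilla-Searle and Traynor, \cite{CST}]
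Every stabilized Legendrian knot has an exact, non-orientable Lagrangian endocobordism, and no exactly fillable Legendrian knot has one. The crosscap genus of such an endocobordism is divisible by $4$.
\end{known}

They asked what happens for knots that are neither fillable nor stabilized. Their obstruction was later strengthened:

\begin{known}[Chantraine, Dimitroglou Rizell, Ghiggini, and Golovko, \cite{CDGG}]
If $\leg$ is a Legendrian knot and $\alg(\leg)$ has a finite-dimensional representation, then every exact Lagrangian endocobordism of $\leg$ is orientable.
\end{known}

Together with representations found by Sivek, \cite{Si2}, this excludes the maximal $tb$ torus knot $T(-4,3)$, which was singled out in \cite{CST}. The proof counts dimensions, so it does not apply when all representations are infinite-dimensional, as happens for knots in \cite{SV, Si2}. On the constructive side, the recent flexibility results of \cite{DRG2, Go} produce concordances. To our knowledge, all knots previously known to have an exact, non-orientable endocobordism are stabilized. We show that the finite-dimensionality hypothesis cannot be removed:

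\begin{thm}\label{thm:endo}
For each $m \geq 1$, there is a Legendrian knot $\leg_m$ with non-zero Legendrian contact homology that has an exact, non-orientable Lagrangian endocobordism of crosscap genus $4mk$ for every $k \geq 1$.
\end{thm}

In particular, $\leg_m$ is not stabilized, and $\leg_1$ realizes every crosscap genus allowed by \cite{CST}. Theorem~\ref{thm:endo} follows from Theorem~\ref{thm:neck} and Proposition~\ref{prop:exist}. An explicit front for $\leg_1$ is given in Example~\ref{ex:explicit}.

Call two Legendrian knots {\it equivalent} if there are exact, non-orientable Lagrangian cobordisms between them in both directions. This is an equivalence relation on the set of knots that have an exact, non-orientable endocobordism. By \cite{CST}, the stabilized knots lie in a single class. In Section~\ref{sec:obstruct}, we show that there are infinitely many others:

\begin{thm}\label{thm:classes}
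The class of $\leg_m$ contains infinitely many Legendrian knots, none of them stabilized. If there is an exact Lagrangian cobordism from $\leg_m$ to $\leg_{m'}$, then $m'$ divides $2m$. Thus, for distinct odd primes $p$ and $q$, there is no exact cobordism between $\leg_p$ and $\leg_q$ in either direction.
\end{thm}

The second sign of flexibility is a shortage of Reeb chords. Let $\leg \subset \rr^{2n+1}$ be a closed Legendrian with non-degenerate Reeb chords, and let $c(\leg)$ be their number. This is also the number of double points of the exact Lagrangian immersion given by projecting $\leg$ to $\rr^{2n}$. A conjecture that goes back to Arnold predicted that
\begin{equation}\label{eq:arnold}
c(\leg) \geq \tfrac12 \dim H_*(\leg; \zz/2).
\end{equation}
Sauvaget, \cite{Sa}, and Ekholm, Eliashberg, Murphy, and Smith, \cite{EEMS}, found counterexamples. However, the inequality holds under an algebraic hypothesis. It was proved for Legendrians with augmentations in \cite{EESu, EESa}, and then more generally:

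\begin{known}[Dimitroglou Rizell and Golovko, \cite{DRG}]
If $\alg(\leg)$ has a finite-dimensional representation, then \eqref{eq:arnold} holds.
\end{known}

When the contact homology is only assumed to be non-zero, much weaker bounds are obtained in \cite{DRG}. We show that this assumption gives no lower bound that tends to infinity with the Betti numbers:

\begin{thm}\label{thm:chords}
For each $n \geq 2$, there are a constant $c_n$ and a sequence of closed, connected Legendrians in $\rr^{2n+1}$ so that:
\begin{enumerate}
\item each has non-zero Legendrian contact homology;
\item each has exactly $c_n$ Reeb chords, all non-degenerate;
\item their first Betti numbers tend to infinity.
\end{enumerate}
For $n \geq 3$, they can be chosen orientable.
\end{thm}

Theorem~\ref{thm:chords} is proved in Section~\ref{sec:chords}. Orientability cannot be achieved when $n=2$, since Whitney's formula gives $c(\leg) \geq |\chi(\leg)|/2$ for an orientable surface.

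All three theorems rest on a construction that resembles the Banach--Tarski paradox. For suitable knots, an exact cobordism turns one Legendrian meridian of the knot into three. The extra meridians can be absorbed into the knot, and the process can then be repeated. Algebraically, this forces a representation space $V$ to satisfy $V \cong V^3$. That is impossible for non-zero finite-dimensional $V$, but it occurs for modules over Leavitt algebras. A Leavitt algebra was used earlier to prove non-vanishing of contact homology by Shonkwiler and Vela-Vick, \cite{SV}; see also \cite{Si2}.

\section{Background}\label{sec:background}

This section fixes notation and lists the known results that we use.

\subsection{Fronts as Words}

Cut a generic front by vertical lines into pieces that each contain one cusp or one crossing, and number the strands from the top. Write $l_k$ for a left cusp that creates strands $k$ and $k+1$, $r_k$ for a right cusp that joins them, and $\sigma_k$ for a crossing between them. A word in these letters, read from left to right, describes a {\bf tangle}. We use the same word when additional horizontal strands run underneath. The {\bf reflection} $\overline W$ of a word $W$ is obtained by reversing it and exchanging each $l_k$ with $r_k$.

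An equality of words means a Legendrian isotopy that fixes the ends. Letters that involve different strands commute, after renumbering. We also have the Legendrian Reidemeister moves, among them
\begin{equation}\label{eq:moves}
\begin{gathered}
l_{k+1}\sigma_k r_{k+1} = 1 = l_k \sigma_{k+1} r_k, \qquad r_{k+1} = \sigma_k\sigma_{k+1} r_k, \\
\sigma_k\sigma_{k+1}\sigma_k = \sigma_{k+1}\sigma_k\sigma_{k+1}.
\end{gathered}
\end{equation}

\subsection{Exact Lagrangian Cobordisms}

Let $\alpha = dz - y\,dx$ on $\rr^{2n+1}$. An {\bf exact Lagrangian cobordism from $\leg_+$ to $\leg_-$} is an embedded $(n+1)$-manifold $L \subset \rr \times \rr^{2n+1}$ with the following two properties. First, $L$ is the union of a compact part $\overline L$ and the ends $(-\infty, T_-] \times \leg_-$ and $[T_+, \infty) \times \leg_+$. Second, $e^t\alpha|_L = df$ for a function $f$ that is constant on each of these two ends. Exact cobordisms can be stacked, \cite{EHK}.

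A {\bf surgery} on a front replaces two adjacent parallel strands by $r_k l_k$. A {\bf saucer} in $\rr^5$ is a Legendrian sphere whose front consists of two graphs over a closed disk that meet only along a cusp edge over its boundary.

\begin{lem}[\cite{Ch, EHK, DR, BST}]\label{lem:basic}
There is an exact Lagrangian cobordism from $\leg_+$ to $\leg_-$ in each of the following cases.
\begin{enumerate}
\item $\leg_+$ and $\leg_-$ are Legendrian isotopic. The cobordism is a cylinder.
\item $\leg_-$ is obtained from a link $\leg_+ \subset \rr^3$ by a surgery. The cobordism has one handle, of index $1$.
\item $\leg_+$ is obtained from $\leg_- \subset \rr^5$ by joining two facing cusp edges with a thin tube. The cobordism has one handle, of index $1$.
\end{enumerate}
In addition, a small round saucer is filled by an exact Lagrangian disk that lies over a small ball containing the saucer.
\end{lem}

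We write $W \xrightarrow{\,j\,} W'$ if $W'$ is obtained from $W$ by isotopies and $j$ surgeries, and we omit $j$ when $j=1$. A crossing next to a left cusp can be deleted by one surgery:
\begin{equation}\label{eq:delete}
l_{k+1}\sigma_k \longrightarrow l_{k+1}\sigma_k\, r_{k+1} l_{k+1} = l_{k+1}.
\end{equation}

\subsection{Contact Homology and Representations}

The Chekanov--Eliashberg algebra $(\alg(\leg), \partial)$ is the free unital $\zz/2$-algebra on the Reeb chords of $\leg$, with a differential that counts holomorphic disks. Its homology is the Legendrian contact homology. We do not use gradings. A {\bf representation} of $\leg$ in a unital $\zz/2$-algebra $E$ is a unital homomorphism $\eps\colon \alg(\leg) \to E$ with $\eps \circ \partial = 0$. If $\leg$ has a representation in a non-zero algebra, then $1$ is not a boundary, so the contact homology is non-zero. A knot with this property is not stabilized, \cite{Che}.

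The {\bf front spin} of $\leg \subset \rr^{2n+1}$ is $\leg \times S^1 \subset J^1(\rr^n \times S^1)$. Using polar coordinates, we regard $J^1(\rr^n \times S^1)$ as an open subset of $J^1\rr^{n+1} = \rr^{2n+3}$.

\begin{lem}\label{lem:functor}
Suppose $\leg$ has a representation in $E$. Then so does
\begin{enumerate}
\item any $\leg_+$ with an exact cobordism from $\leg_+$ to $\leg$, \cite{Ek, EHK};
\item the front spin of $\leg$, \cite[Section 4]{DRG}.
\end{enumerate}
\end{lem}

In both cases, there is a unital map of differential algebras to $\alg(\leg)$.

Our representations will take values in the {\bf Leavitt algebras}
$$E_m = \zz/2\,\langle a_0, \dots, a_m, b_0, \dots, b_m \rangle \Big/ \Big( a_i b_j = \delta_{ij},\ \sum_{i=0}^m b_i a_i = 1 \Big), \qquad m \geq 1.$$

\begin{lem}[Leavitt, \cite{Le}]\label{lem:leavitt}
The algebra $E_m$ is non-zero. For $N \geq 1$, the right modules $E_m$ and $E_m^N$ are isomorphic if and only if $m$ divides $N-1$.
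\end{lem}

\section{Constructions of Exact, Non-Orientable Endocobordisms}\label{sec:construct}

In this section, we give a condition on a front, different from having a zig-zag, that produces an endocobordism. The construction moves an auxiliary unknot around the knot. For $i \leq j$, the {\bf ring} around strands $i, \dots, j$ is
$$M_{i,j} = l_{j+1}\, (\sigma_j \cdots \sigma_i)(\sigma_i \cdots \sigma_j)\, r_{j+1}.$$
It is a two-cusped unknot below strand $j$ whose upper branch rises through these strands and comes back down. A ring $M_{j,j}$ around one strand is a {\bf meridian}.

\begin{lem}\label{lem:slide}
\begin{enumerate}
\item If $W$ is a tangle from $p$ strands to $q$ strands, then $M_{1,p} W = W M_{1,q}$.
\item A meridian of a Legendrian knot can be moved by Legendrian isotopy to any strand of that knot.
\item A meridian can be removed by one surgery.
\end{enumerate}
\end{lem}

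\begin{proof}
For (1), draw the cusps and the lower branch of the ring below $W$. Draw its upper branch as a spike whose tip is above $W$ and whose sides are steeper than every strand of $W$. Translating the ring horizontally creates no tangency between the fronts, so it is a Legendrian isotopy.

For (2), identify a neighborhood of the knot with a neighborhood of the zero section in $J^1S^1$. Near two given points on strands of the form $z = g(x)$, we may take this identification to be the one that subtracts $g$. Shrink the meridian into the neighborhood and carry it from one point to the other by an isotopy of $S^1$. The front of a meridian is symmetric under $x \mapsto -x$, so the directions of the two strands do not matter.

For (3), equation \eqref{eq:delete} gives $M_{j,j} \to l_{j+1}\sigma_j r_{j+1} = 1$.
\end{proof}

By (2), we may write $\leg \cup k\mu$ for a knot $\leg$ together with $k$ meridians.

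Fix $N$. For $i < N$, let $\delta_i = \sigma_i \sigma_{i+1} \cdots \sigma_{N-1}$, which moves strand $i$ to position $N$. The positive half twist on $N$ strands is
$$\Delta_N = \delta_{N-1}\delta_{N-2} \cdots \delta_1.$$
Its first letter is $\delta_{N-1} = \sigma_{N-1}$. The next lemma is the key to the construction. It says that a ring can be split in two wherever one of its strands crosses all the others.

\begin{lem}\label{lem:split}
For $i < N$, there are surgeries
\begin{align}
\delta_i\, M_{i,N} &\longrightarrow M_{i+1,N}\, \delta_i\, M_{N,N}, \label{eq:split}\\
\sigma_{N-1} M_{N-1,N} &\longrightarrow \sigma_{N-1}^3 \longrightarrow \sigma_{N-1} M_{N,N}. \label{eq:absorb}
\end{align}
\end{lem}

\begin{proof}
First take $N=2$. Two applications of the braid relation give
\begin{equation}\label{eq:key}
\sigma_1 M_{1,2} = l_3\, \sigma_1\sigma_2\sigma_1\sigma_1\sigma_2\, r_3 = l_3\, \sigma_2\sigma_2\sigma_1\sigma_2\sigma_2\, r_3.
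\end{equation}
A surgery on strands $3$ and $4$ after the second crossing yields
$$(l_3\sigma_2^2 r_3)\, \sigma_1\, (l_3 \sigma_2^2 r_3) = M_{2,2}\,\sigma_1 M_{2,2}.$$
For the general case of \eqref{eq:split}, replace the strand that enters in position $2$ by $N-i$ parallel strands. Each braid relation becomes $N-i$ braid relations, and the surgery is unchanged.

For \eqref{eq:absorb}, only two strands are involved, so we may take $N=2$. Deleting the first crossing on the right of \eqref{eq:key} by \eqref{eq:delete} gives
$$l_3\, \sigma_2\sigma_1\sigma_2\sigma_2\, r_3 = l_3\, \sigma_1\sigma_1\sigma_2\sigma_1\, r_3 = \sigma_1^2\, (l_3\sigma_2 r_3)\, \sigma_1 = \sigma_1^3.$$
Deleting the next crossing as well gives $l_3\,\sigma_1\sigma_2\sigma_2\, r_3 = \sigma_1 M_{2,2}$.
\end{proof}

\begin{defn}
Let $N = 2m+1 \geq 3$. A Legendrian knot $\leg$ has a {\bf twisted neck of width $N$} if it has a front
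$$l_1\, T\, \Delta_N\, T'\, r_1,$$
where $T$ is a tangle from $1$ strand to $N$ strands, and $T'$ is a tangle from $N$ strands to $1$ strand. Here the lower branch of the first cusp runs underneath $T \Delta_N T'$. For $j \geq 0$, we then define the knot
$$\leg^{(j)} = l_1\, T\, \sigma_{N-1}^{2j}\, \Delta_N\, T'\, r_1.$$
\end{defn}

Each $\leg^{(j)}$ also has a twisted neck of width $N$, since $\sigma_{N-1}^{2j}$ can be included in $T$.

\begin{thm}\label{thm:neck}
Suppose $\leg$ has a twisted neck of width $N = 2m+1$. For all $j \geq 1$:
\begin{enumerate}
\item $\leg^{(j)}$ has an exact, non-orientable Lagrangian endocobordism of crosscap genus $4m$;
\item there are exact cobordisms from $\leg^{(j)}$ to both $\leg^{(j-1)}$ and $\leg^{(j+1)}$.
\end{enumerate}
\end{thm}

\begin{proof}
We will split off a meridian, enlarge it to a ring around the whole neck, and cut this ring into pieces.

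For $j \geq 1$, the front of $\leg^{(j)}$ contains $\sigma_{N-1}^3$. So \eqref{eq:absorb} gives
\begin{equation}\label{eq:first}
\leg^{(j)} \longrightarrow \leg^{(j-1)} \cup \mu.
\end{equation}
Now let $j \geq 0$. By Lemma~\ref{lem:slide},
$$\leg^{(j)} \cup \mu = l_1\, M_{1,1}\, T\, \sigma_{N-1}^{2j}\Delta_N\, T'\, r_1 = l_1\, T\, \sigma_{N-1}^{2j}\, \Delta_N M_{1,N}\, T'\, r_1.$$
Applying \eqref{eq:split} for $i = 1, \dots, N-2$ in turn, we find
$$\Delta_N M_{1,N} \xrightarrow{\,N-2\,} (\sigma_{N-1} M_{N-1,N})\,(\delta_{N-2} M_{N,N}) \cdots (\delta_1 M_{N,N}).$$
By \eqref{eq:absorb}, one more surgery changes the first factor to $\sigma_{N-1}^3$. Therefore
\begin{equation}\label{eq:second}
\leg^{(j)} \cup \mu \xrightarrow{\,N-1\,} \leg^{(j+1)} \cup (N-2)\mu.
\end{equation}
For $j \geq 1$, combine \eqref{eq:first}, \eqref{eq:second}, and Lemma~\ref{lem:slide}(3):
\begin{equation}\label{eq:loop}
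\leg^{(j)} \longrightarrow \leg^{(j-1)} \cup \mu \xrightarrow{\,N-1\,} \leg^{(j)} \cup (N-2)\mu \xrightarrow{\,N-2\,} \leg^{(j)}.
\end{equation}
By Lemma~\ref{lem:basic}, this is an exact endocobordism made of cylinders and $2N-2 = 4m$ saddles. It is connected, and its Euler characteristic is $-4m$. An orientable endocobordism of a knot has genus $0$, \cite{Ch}. So this one is non-orientable, with crosscap genus $4m$. This proves (1).

To go from $\leg^{(j)}$ to $\leg^{(j-1)}$, remove the meridian in \eqref{eq:first}. To go to $\leg^{(j+1)}$, keep one meridian in the last step of \eqref{eq:loop}, apply \eqref{eq:second}, and remove all meridians.
\end{proof}

\section{Constructions of Representations}\label{sec:reps}

We now show that a knot with a twisted neck can have non-zero contact homology.

\subsection{Labelings of Fronts}

The following is a version, with non-commutative coefficients, of the Morse complex sequences of Pushkar and Henry, \cite{He}. Let $e_{ij}$ denote a matrix unit, and let $s_k$ be the permutation matrix that exchanges $k$ and $k+1$. For a square matrix $D$, let $D^{[k]}$ be obtained by inserting two new rows and columns in positions $k$ and $k+1$, whose only non-zero entry is a $1$ in position $(k,k+1)$.

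\begin{defn}
Let $E$ be a unital $\zz/2$-algebra. A {\bf labeling} of a word $W$ over $E$ is a sequence of strictly upper triangular matrices over $E$, indexed by the strands, that changes as follows when $W$ is read from left to right:
\begin{enumerate}
\item at $l_k$, $D$ changes to $D^{[k]}$, and at $r_k$, $D^{[k]}$ changes to $D$;
\item at $\sigma_k$, we require $D_{k,k+1} = 0$, and $D$ changes to $s_k D s_k$;
\item before or after any letter, $D$ may be conjugated by an upper triangular matrix with $1$'s on the diagonal, called {\bf unitriangular}.
\end{enumerate}
\end{defn}

To relate labelings to $\alg(\leg)$, we use {\bf simple fronts}, those whose right cusps all lie at the far right. Any front can be made simple as follows. Use \eqref{eq:moves} to replace each right cusp by a braid followed by $r_1$. Then extend the two strands that enter this cusp to the far right, above the rest of the front. We call the result the {\bf simplification}.

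For a simple front, $\alg(\leg)$ is generated by the crossings and right cusps. Ng's description of the differential, \cite{Ng}, takes the following recursive form; see also \cite{Si1}. At a vertical line, let $A_{ij}$, for $i<j$, be the sum of the words of corners of the admissible half-disks that start at a left cusp and end on strands $i$ and $j$. Set $A_{ij}=0$ for $i \geq j$. At $l_k$, the matrix $A$ changes to $A^{[k]}$. At a crossing $q$ of type $\sigma_k$,
\begin{equation}\label{eq:dga}
\partial q = A_{k,k+1}, \qquad A \longmapsto s_k H \big(A - A_{k,k+1}\, e_{k,k+1}\big) H s_k,
\end{equation}
where $H = H^{-1} = I + q\, e_{k,k+1}$. For a right cusp $r$ on strands $k$ and $k+1$, we have $\partial r = 1 + A_{k,k+1}$.

\begin{lem}\label{lem:label}
If a front of a Legendrian link $\leg$ has a labeling over $E$, then $\leg$ has a representation in $E$.
\end{lem}

\begin{proof}
Just before a right cusp, its two strands span a direct summand of $D$. So the new crossings in the simplification satisfy condition (2), and this summand can be carried unchanged to the far right. Thus we may assume that the front is simple, and that $D_{k,k+1} = 1$ at each right cusp.

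We define $\eps$ on the crossings from left to right so that, at every stage, $\eps(A) = UDU^{-1}$ for some unitriangular $U$. Unitriangular conjugation does not change the entries in positions $(k,k+1)$. So this property implies $\eps(A_{k,k+1}) = D_{k,k+1}$.

A conjugation of $D$ only changes $U$. At a left cusp, extend $U$ by the identity on the two new strands. At a crossing $q$ of type $\sigma_k$, we have $\eps(\partial q) = D_{k,k+1} = 0$. Set $\eps(q) = U_{k,k+1}$. Then the $(k,k+1)$ entry of $\eps(H)U$ vanishes, so $U' = s_k\, \eps(H) U s_k$ is unitriangular. By \eqref{eq:dga}, the new value of $\eps(A)$ is $U'(s_k D s_k)U'^{-1}$, as required.

Finally, send each right cusp $r$ to $0$. We have $\eps(\partial r) = 1 + D_{k,k+1} = 0$.
\end{proof}

\subsection{From One Strand to Many}

Let $0_N$ be the $N \times N$ zero matrix.

\begin{lem}\label{lem:convert}
There is a tangle $T$ from $1$ strand to $2m+1$ strands with a labeling over $E_m$ that begins with $0_1$ and ends with $0_{2m+1}$.
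\end{lem}

\begin{proof}
Write $D \approx D'$ if some tangle has a labeling from $D$ to $D'$. Labelings can be concatenated, reflected, and placed one above another. So $\approx$ is an equivalence relation that respects direct sums.

If $D$ and $D'$ are strictly upper triangular and differ by a reordering of the indices, then $D \approx D'$. Indeed, we can pass from one order to the other by exchanging adjacent indices on which the two orders disagree, and the entry for any such pair of indices is zero.

For a rectangular matrix $C$, let
$$\langle C \rangle = \begin{pmatrix} 0 & C \\ 0 & 0 \end{pmatrix}.$$
The class of $\langle C\rangle$ is unchanged if we permute the rows or columns of $C$. It is also unchanged if we add a left multiple of one row to another, or a right multiple of one column to another, since after a permutation these are unitriangular conjugations. Moreover, $\langle C \oplus C' \rangle \approx \langle C \rangle \oplus \langle C' \rangle$, and a summand $\langle 1 \rangle$ can be added or removed by a cusp. Thus Gaussian elimination is allowed:
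\begin{equation}\label{eq:gauss}
\left\langle \begin{matrix} I & X \\ Y & C \end{matrix} \right\rangle \approx \langle C + YX \rangle.
\end{equation}

Since $a_0 b_0 = 1$, column operations give
$$0_1 \approx \langle\, 1 \ \ 0 \,\rangle \approx \langle\, 1 \ \ a_0 \,\rangle \approx \langle\, 0 \ \ a_0 \,\rangle \approx 0_1 \oplus \langle a_0 \rangle.$$
In the same way, row operations give $0_1 \approx 0_1 \oplus \langle b_0 \rangle$. Hence
$$0_1 \approx 0_1 \oplus \langle a_0 \rangle \oplus \langle b_0 \rangle.$$
Let $\mathbf a$ be the column with entries $a_1, \dots, a_m$, and let $\mathbf b$ be the row with entries $b_1, \dots, b_m$. Then $b_0a_0 = 1 + \mathbf{ba}$ and $\mathbf{ab} = I$. Using \eqref{eq:gauss} three times,
$$\langle a_0 \rangle \oplus \langle b_0 \rangle
\approx \left\langle \begin{matrix} a_0 & 1 \\ 0 & b_0 \end{matrix} \right\rangle
\approx \langle b_0a_0 \rangle
\approx \left\langle \begin{matrix} 1 & \mathbf b \\ \mathbf a & I \end{matrix} \right\rangle
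\approx \langle I + \mathbf{ab} \rangle = 0_{2m}.$$
Therefore $0_1 \approx 0_{2m+1}$.
\end{proof}

\begin{prop}\label{prop:exist}
For each $m \geq 1$, there is a Legendrian knot with a twisted neck of width $N = 2m+1$ and a representation in $E_m$.
\end{prop}

\begin{proof}
Take $T$ from Lemma~\ref{lem:convert}. We first extend its labeling to $l_1 T$, which has one more strand at the bottom. Start with $\langle 1 \rangle$ and perform the same moves, extending each conjugating matrix by the identity. The matrices have the form
$$\widehat D = \begin{pmatrix} D & v \\ 0 & 0 \end{pmatrix},$$
and all moves preserve the equation $\widehat D^2 = 0$. The only moves that need attention are the right cusps. At $r_k$, row $k$ of $D$ has a $1$ in position $k+1$ and zeros elsewhere, so $Dv = 0$ gives $v_{k+1} = 0$. Adding a multiple of column $k+1$ to the last column is a unitriangular conjugation that makes $v_k = 0$ and changes nothing else. The cusp move is then allowed.

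At the right end of $T$ we have $D = 0_N$, so every crossing among the top $N$ strands is allowed. Since $\Delta_N^2$ is a pure braid, it returns $\widehat D$ to itself. Continuing with the reflection of the labeling of $l_1T$, we get a labeling of the link
$$l_1\, T\, \Delta_N\, T'\, r_1, \qquad T' = \Delta_N \overline T.$$
By Lemma~\ref{lem:label}, this link has a representation in $E_m$.

It remains to make the link connected. The component through the outer cusps meets every vertical slice of $T$ and of $T'$, and every other component has a cusp in $T$ or $T'$. So if the link is disconnected, two adjacent strands $k$ and $k+1$ of $T$ or $T'$ belong to different components. Insert $l_{k+1}\sigma_k\sigma_{k+2}r_{k+1}$ there. This merges the two components, and
$$l_{k+1}\sigma_k\sigma_{k+2}r_{k+1} \longrightarrow (l_{k+1}\sigma_k r_{k+1})(l_{k+1}\sigma_{k+2}r_{k+1}) = 1.$$
By Lemma~\ref{lem:functor}, the new link also has a representation in $E_m$. After finitely many insertions, we obtain a knot.
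\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:endo}]
Let $\leg$ be the knot from Proposition~\ref{prop:exist}, and set $\leg_m = \leg^{(1)}$. By Theorem~\ref{thm:neck}(2) and Lemma~\ref{lem:functor}, $\leg_m$ has a representation in $E_m$, so its contact homology is non-zero. Stack $k$ copies of the endocobordism from Theorem~\ref{thm:neck}(1).
\end{proof}

\begin{exam}\label{ex:explicit}
For $m=1$, we may take $T = l_1\sigma_2\, l_3\, \sigma_2^2\sigma_3^2\sigma_1^2\, r_2$. The table gives a labeling of $\overline T$ from $0_3$ to $0_1$. In each row, conjugate by $I + Q$ and then apply the letter.
$$\begin{array}{c|c|l}
\text{letter} & Q & \text{non-zero entries afterwards} \\ \hline
l_2 & 0 & D_{23} = 1 \\
\sigma_1 & a_0 e_{12} & D_{13} = 1,\ D_{23} = a_0 \\
\sigma_1 & b_0 e_{12} & D_{13} = a_0,\ D_{23} = b_1a_1 \\
\sigma_3 & b_1 e_{34} & D_{14} = a_0,\ D_{23} = b_1,\ D_{24} = b_1a_1 \\
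\sigma_3 & a_1 e_{34} & D_{13} = a_0,\ D_{24} = b_1 \\
\sigma_2 & 0 & D_{12} = a_0,\ D_{34} = b_1 \\
\sigma_2 & a_1 e_{23} & D_{12} = a_0a_1,\ D_{13} = a_0,\ D_{24} = b_1,\ D_{34} = 1 \\
r_3 & b_1 e_{23} & D_{12} = a_0a_1 \\
\sigma_2 & b_1b_0 e_{23} & D_{12} = 1,\ D_{13} = a_0a_1 \\
r_1 & a_0a_1 e_{23} & \text{none}
\end{array}$$
The link $l_1 T \Delta_3^2 \overline T r_1$ has two components. Merging them as above leads to
$$\leg_1 = l_1\; T\; l_2\sigma_1\sigma_3 r_2\; \sigma_2^2\, (\sigma_2\sigma_1\sigma_2)^2\; \overline T\; r_1.$$
This front has $24$ crossings and $5$ right cusps, so $\leg_1$ has a representative with $29$ Reeb chords, \cite{Ng}.
\end{exam}

\section{Obstructions to Exact Lagrangian Cobordisms}\label{sec:obstruct}

In this section, we prove Theorem~\ref{thm:classes}. The obstruction is that the width of a twisted neck restricts the algebras in which a knot can be represented.

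\begin{prop}\label{prop:type}
If $\leg$ has a twisted neck of width $N$ and a representation $\eps$ in $E$, then $E \cong E^N$ as right $E$-modules.
\end{prop}

\begin{proof}
Work with the simplification of the front $l_1 T \Delta_N T' r_1$. Since $\eps \circ \partial = 0$, equation \eqref{eq:dga} shows that $\eps(A)$ changes by a conjugation at each crossing. At each left cusp, it gains a summand $\langle 1 \rangle$. So at every vertical line, $\eps(A)$ is an acyclic differential on the right module of column vectors.

Consider a vertical line just before $\Delta_N$. From top to bottom, it meets the pairs of strands coming from the right cusps of $T$, then the $N$ strands of the neck, and then the bottom strand. Each of the pairs runs to a right cusp with no further crossings, so its entry in $\eps(A)$ is $1$. These pairs therefore span a subcomplex that is filtered by copies of $\langle 1 \rangle$, and so is acyclic. The quotient complex is then acyclic as well. Its differential has the form
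$$\begin{pmatrix} B & v \\ 0 & 0 \end{pmatrix},$$
where $B$ is a strictly upper triangular $N \times N$ matrix.

We claim that $B=0$. Across $\Delta_N$, the block $B$ is conjugated by a product of matrices $s_k\, \eps(H)$. Move all the permutation matrices in this product to the left. No two strands cross twice, so the remaining factors stay unitriangular. The product is thus $w_0 U$, where $w_0$ reverses the order and $U$ is unitriangular. Now $UBU^{-1}$ and $w_0UBU^{-1}w_0$ are both strictly upper triangular, which forces $B = 0$.

With $B=0$, acyclicity says exactly that $v\colon E \to E^N$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
Write $\leg_m = \leg^{(1)}$ as before. By Theorem~\ref{thm:neck}, any two of the knots $\leg^{(j)}$, $j \geq 1$, are joined by exact cobordisms in both directions. Stacking with an endocobordism makes these cobordisms non-orientable. The knots are distinct because $tb(\leg^{(j)}) = tb(\leg) \pm 2j$, with a sign independent of $j$. By Lemma~\ref{lem:functor}, every knot in this class has a representation in $E_m$, and so is not stabilized.

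If there is an exact cobordism from $\leg_m$ to $\leg_{m'}$, then $\leg_m$ has a representation in $E_{m'}$. Proposition~\ref{prop:type} gives $E_{m'} \cong E_{m'}^{2m+1}$. By Lemma~\ref{lem:leavitt}, $m'$ divides $2m$.
\end{proof}

\section{Constructions of Legendrians with Few Reeb Chords}\label{sec:chords}

To prove Theorem~\ref{thm:chords}, we convert cobordisms with fixed ends and growing topology into closed Legendrians.

\subsection{Doubling a Cobordism}

Two copies of an exact filling can be glued to form a closed Legendrian; see, for example, \cite{CE}. We need a version that allows a negative end and keeps track of representations.

\begin{lem}\label{lem:double}
Let $L$ be an exact cobordism from $\leg_+$ to $\leg_-$, where $\leg_\pm \subset \rr^{2n+1}$ have non-degenerate Reeb chords. There is a Legendrian $\mathcal D(L) \subset \rr^{2n+3}$, diffeomorphic to the double of $\overline L$, so that:
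\begin{enumerate}
\item $\mathcal D(L)$ has $c(\leg_+) + c(\leg_-)$ Reeb chords, all non-degenerate;
\item there is an exact cobordism from $\mathcal D(L)$ to the front spin of $\leg_-$.
\end{enumerate}
In particular, if $\leg_-$ has a representation in $E$, then so does $\mathcal D(L)$.
\end{lem}

\begin{proof}
We write down the cobordism in (2) and define $\mathcal D(L)$ to be its positive end. Normalize the primitive $f$ of $L$ to vanish on the negative end. Choose a Morse function $h\colon S^1 \to (0,\infty)$ with two critical points so that
$$\min h < e^{T_-}, \qquad \max h > 2e^{T_+}.$$
Choose a smooth, non-decreasing $\phi\colon (0,\infty) \to (0,1]$ with $\phi(s) = s$ for $s \leq 1/2$ and $\phi(s) = 1$ for $s \geq 2$. Put $\psi(s) = s/\phi(s)$, and let
$$X = \{ (s, \theta, p) : p = (t,x,y,z) \in L,\ e^t = \phi(s) h(\theta) \}.$$
Our choices guarantee the following property:
\begin{itemize}
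\item[$(*)$] If $(s,\theta,p) \in X$, $h'(\theta) = 0$, and $s \geq 1/2$, then $p$ lies in the interior of a cylindrical end of $L$.
\end{itemize}
At a critical point of $\phi h$, property $(*)$ shows that $t|_L$ is a submersion. So $X$ is a manifold of dimension $n+2$.

Give $J^1(\rr^n \times S^1)$ coordinates $(x, \theta, \eta, \xi, \zeta)$ and the contact form $\beta = d\zeta - \eta\, dx - \xi\, d\theta$. Map $X$ to its symplectization by
$$F(s,\theta,p) = \big(\log s;\ x,\ \theta,\ hy,\ h'z,\ hz - \psi' f\big).$$
Since $sh = \psi e^t$ on $X$,
$$s\, F^*\beta = sh\,(dz - y\,dx) - s\, d(\psi' f) = \psi\, df - s\, d(\psi' f) = d\big((\psi - s\psi') f\big).$$

Next we check that $F$ is an embedding. The image of a point determines $s$, $\theta$, $t$, $x$, and $y$. If $h'(\theta) \neq 0$, it determines $z$ through $h'z$. If $h'(\theta) = 0$, then either $s \leq 1/2$, where $\psi' = 0$, or, by $(*)$, $p$ lies in an end on which $f$ is constant. In both cases, $hz - \psi' f$ determines $z$. Thus $F$ is injective. The same argument applied to tangent vectors shows that $F$ is an immersion. It is proper because $X$ is compact over compact intervals of $s$.

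For small $s$, the point $p$ lies in the negative end, and $f=0$. There $F(X)$ is the cylinder over
$$\{ (x, \theta, hy, h'z, hz) : (x,y,z) \in \leg_- \}.$$
Deforming $h$ to $1$ through positive functions is a Legendrian isotopy from this to the front spin of $\leg_-$. For $s \geq 2$, we have $\psi = s$, and $F(X)$ is the cylinder over
$$\mathcal D(L) = \{ (x, \theta, hy, h'z, hz - f) : (t,x,y,z) \in L,\ e^t = h(\theta) \}.$$
The primitive $(\psi - s\psi')f$ vanishes on both ends. This proves (2). Each of the two arcs on which $h$ is monotone contributes a copy of $\overline L$, so $\mathcal D(L)$ is the double of $\overline L$.

The endpoints of a Reeb chord of $\mathcal D(L)$ have the same $\theta$, $t$, $x$, $y$, and $h'z$. Since $L$ is embedded, this forces $h'(\theta) = 0$. So the chords are those of $\leg_+$ over the maximum of $h$, together with those of $\leg_-$ over the minimum. At such a chord, the Lagrangian projections of the two sheets are transverse in the $(x,\eta)$ directions by hypothesis. They are transverse in the $(\theta,\xi)$ plane because their slopes $h''z$ differ. This proves (1). The last statement follows from Lemma~\ref{lem:functor}.
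\end{proof}

\subsection{Orientable Cobordisms between Surfaces}

The construction of Section~\ref{sec:construct} also works one dimension higher. There a meridian can be removed in two ways, and this lets us preserve orientations.

\begin{prop}\label{prop:orient}
There are closed Legendrian surfaces $\leg_\pm \subset \rr^5$ so that $\leg_-$ has a representation in $E_1$ and, for each $k \geq 1$, there is a connected, orientable, exact cobordism from $\leg_+$ to $\leg_-$ with first Betti number $2k+2$.
\end{prop}

\begin{proof}
Let $\leg = l_1 T \Delta_3 T' r_1$ be the knot from Proposition~\ref{prop:exist} with $m=1$. Its front spin $P$ is a torus with a representation in $E_1$. Use a coordinate $\theta \in \rr/100\zz$ on the spinning circle.

In a chart where a sheet of $P$ is $z=0$, take a small round saucer just below this sheet. Translate it upward until the top of its upper sheet has passed through $z=0$. We call the result a meridian $\mu$ of $P$. As in Lemma~\ref{lem:slide}(2), a meridian can be moved anywhere on $P$. We will take $\leg_+ = P \cup \mu$ and $\leg_- = P$.

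{\it Step 1: one meridian becomes three.} After an isotopy, we may assume that $T\Delta_3T'$ lies in $|z| < 25$, that the bottom strand passes under it in $z < -30$, and that over $|x| \leq 10$ the tangle consists of the three lines
$$z = \ell_j(x) = j^2 - 2jx, \qquad j = -1, 0, 1,$$
which form $\Delta_3$. For $0 < u \leq 30$, choose a smooth family of saucers $S_u$ lying over $x^2 + \theta^2 < 100$ and above $z=-30$, so that the part of $S_u$ above $z = -26$ is the paraboloid $z = u - x^2 - \theta^2$. The function
$$(u - x^2 - \theta^2) - \ell_j(x) = u - (x-j)^2 - \theta^2$$
has only the critical value $u > 0$. So the front of $S_u$ is never tangent to that of $P$, and the links $P \cup S_u$ are all Legendrian isotopic.

Shrink $S_{30}$ horizontally, so that its paraboloid becomes $z = 30 - K(x^2 + \theta^2)$ with $K \geq 1$. The difference with each $\ell_j$ is strictly concave and positive at the origin, so no tangency occurs. For large $K$, the paraboloid is steeper in the range $|z| \leq 25$ than every sheet of the spun tangle. Translate the saucer to the left until it meets only the single sheet that enters $T$. There it can be shrunk to a meridian. Thus $P \cup S_{30}$ is isotopic to $P \cup \mu$.

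On the other hand, $S_{1/9}$ meets the front of $P$ in exactly three circles. It crosses the sheet $z = \ell_j$ over the circle of radius $1/3$ about $(j,0)$. Near the planes $x = \pm 1/2$, it lies between the bottom sheet and the other three, so it can be narrowed there to two thin tubes. Cutting these tubes leaves three saucers. Each crosses one sheet of $P$ in one circle and can be shrunk to a meridian. By Lemma~\ref{lem:basic}, there is an exact cobordism from $P \cup \mu$ to $P \cup 3\mu$. It is diffeomorphic to the disjoint union of $\rr \times P$ and a $3$-sphere with four punctures.

{\it Step 2: removing a meridian.} Write $\mu = U + u_0\partial_z$, where $U$ is a saucer just below $P$. Fill $U$ by an exact disk that is disjoint from the cylinder over the rest of the link. Continue this disk upward by
$$\{ (t,\, p + g(t)\partial_z) : p \in U \},$$
where $g$ increases from $0$ to $u_0$. On this piece, $e^t\alpha = e^t g'(t)\,dt$. We obtain an exact disk $B$ with positive end $\mu$ that meets $\rr \times P$ transversely in one point.

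Lagrangian surgery at this point, \cite{Po}, gives an embedded Lagrangian diffeomorphic to $(\rr \times P) \,\#\, B$. It is exact, since its first homology is generated by loops in the negative end. The value of the primitive on the end over $\mu$ can be changed by any constant, by inserting a further piece of the same form with $g$ small and supported where $t$ is large. We choose this value to agree with the one on the other positive ends.

There are two Lagrangian surgeries at a transverse double point. In dimension $3$, their gluing maps differ by the antipodal map of $S^2$, which reverses orientation, \cite{Po}. So for any given orientations of $\rr \times P$ and $B$, one of the two surgeries is compatible with both.

{\it Step 3: stacking.} Apply Step 1 a total of $k$ times, keeping unused meridians out of the way on the bottom sheet. This gives a cobordism from $P \cup \mu$ to $P \cup (2k+1)\mu$ that consists of a cylinder and a punctured $3$-sphere. Orient both pieces. Then remove all $2k+1$ meridians by Step 2, compatibly with these orientations. The result is an exact cobordism from $P \cup \mu$ to $P$. It is diffeomorphic to the once-punctured connected sum of $\rr \times P$ with $2k$ copies of $S^1 \times S^2$.
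\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chords}]
For $n=2$, let $L_k$ be the endocobordism of $\leg_1$ of crosscap genus $4k$. For $n=3$, let $L_k$ be the cobordism from Proposition~\ref{prop:orient}. By Lemma~\ref{lem:basic}(1), we may assume that the ends of $L_k$ have non-degenerate chords and do not depend on $k$.

By Lemma~\ref{lem:double}, the connected Legendrians $\mathcal D(L_k)$ have representations in $E_1$ and a fixed number of chords. The double of $\overline{L}_k$ retracts onto $\overline{L}_k$, so their first Betti numbers tend to infinity. They are orientable when $n=3$.

To pass from $n$ to $n+1$, apply Lemma~\ref{lem:double} to the trivial cylinder over each Legendrian in the sequence. This multiplies the manifold by $S^1$, doubles the number of chords, and preserves the existence of a representation in $E_1$.
\end{proof}

With the knot of Example~\ref{ex:explicit}, we get $c_2 = 58$.

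\section{Additional Questions}\label{sec:questions}

We have not characterized the knots that have exact, non-orientable endocobordisms, and we close with three questions that our methods leave open.

A knot with a twisted neck never has maximal $tb$. Indeed, rotating $T$ by $\pi$ about the $x$-axis and deleting $\Delta_{2m+1}$ preserves the smooth knot type and raises $tb$ by $m$. So the following form of a question from \cite{CST} needs a different construction.

\begin{ques}
Is there a maximal $tb$ Legendrian knot with non-zero contact homology that has an exact, non-orientable Lagrangian endocobordism?
\end{ques}

By Theorem~\ref{thm:endo}, vanishing of contact homology is not necessary for the existence of such an endocobordism.

\begin{ques}
Does every Legendrian knot with vanishing contact homology have an exact, non-orientable Lagrangian endocobordism?
\end{ques}

Finally, the smallest crosscap genus that we realize for $\leg_m$ is $4m$.

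\begin{ques}
Is the crosscap genus of every exact, non-orientable Lagrangian endocobordism of $\leg_m$ divisible by $4m$?
\end{ques}

\end{document}
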